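\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}^+(\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The sublinear Schur lemma without capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sublinear Schur lemma of Quinn and Verbitsky.
For $0<q<1$ and a quasi-symmetric kernel $G$ obeying the weak maximum
principle, their theorem says that
\[
\Vert \G\nu\Vert_{L^q(\Omega,\sigma)}\le \varkappa\,\Vert\nu\Vert
\quad\text{for all positive measures }\nu
\]
exactly when the equation $u=\G(u^q\sigma)$ has a positive supersolution in
$L^q(\Omega,\sigma)$, or a positive solution if $G$ is non-degenerate.
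The proof uses no capacities, equilibrium measures or energy estimates.
One direction is a single monotone iteration. The other follows from
Chebyshev's inequality applied to the potential of an explicit measure.
Quasi-symmetry becomes unnecessary if the maximum principle is imposed on
the adjoint kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a locally compact Hausdorff space with a countable base, as in
\cite[Sec.~2]{QV}. We write $\M$ for the positive Radon measures on $\Omega$,
and $\Vert\nu\Vert=\nu(\Omega)$. A \emph{kernel} is a lower semicontinuous
function $G\colon\Omega\times\Omega\to[0,+\infty]$. It acts on $\nu\in\M$ by
\[
\G\nu(x)=\int_\Omega G(x,y)\,d\nu(y),\qquad x\in\Omega .
\]

Fix $\sigma\in\M$ and $0<q<1$. Quinn and Verbitsky \cite{QV} related the
$(1,q)$-inequality
\begin{equation}\label{ineq}
\Vert\G\nu\Vert_{L^q(\Omega,\sigma)}\le\varkappa\,\Vert\nu\Vert
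\qquad\text{for all }\nu\in\M
\end{equation}
to the existence of positive supersolutions,
\begin{equation}\label{super}
u\ge\G(u^q\sigma),\quad 0<u<+\infty\qquad\sigma\text{-a.e.},
\end{equation}
and of positive solutions,
\begin{equation}\label{sol}
u=\G(u^q\sigma),\quad 0<u<+\infty\qquad\sigma\text{-a.e.}
\end{equation}
When $G$ is the Green function of $(-\Delta)^{\alpha/2}$ in a domain,
\eqref{sol} is the integral form of the Dirichlet problem for
$(-\Delta)^{\alpha/2}u=u^q\sigma$. Riesz kernels on $\mathbb{R}^n$ had been
treated by Cao and Verbitsky \cite{CV}. The main result of \cite{QV} is the
following; its terms are defined in Sec.~\ref{background}.

\begin{theorem}[{\cite[Theorem 1.1]{QV}}]\label{main}
Let $0<q<1$ and $\sigma\in\M$. For a quasi-symmetric kernel $G$ obeying the
weak maximum principle, these two conditions are equivalent:
\begin{enumerate}
\item[(1)] inequality \eqref{ineq} holds with some finite $\varkappa>0$;
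\item[(2)] some $u\in L^q(\Omega,\sigma)$ satisfies \eqref{super}.
\end{enumerate}
If $G$ is non-degenerate with respect to $\sigma$, they are also equivalent to:
\begin{enumerate}
\item[(3)] some $u\in L^q(\Omega,\sigma)$ satisfies \eqref{sol}.
\end{enumerate}
\end{theorem}

The goal of this paper is to prove Theorem~\ref{main} using only basic
integration theory.

The central implication is (2)$\Rightarrow$(1). In \cite{QV} it is reduced to a
weak type $(1,1)$ bound for $\G\nu/\G\omega$, where $\omega=u^q\sigma$. That
bound is proved by symmetrizing the kernel and integrating against an
equilibrium measure. This requires Fuglede's existence theorem \cite{F}, the
finiteness of the relevant capacities, and a proof that $\omega$ does not
charge sets of capacity zero (see \cite[Sec.~4 and Lemma~5.10]{QV}). The
condensed account in \cite[Sec.~3]{V1} takes the same route, and the later
papers \cite{V2}, \cite{V3} quote the theorem from \cite{QV}. We know of no
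earlier proof in this generality that avoids equilibrium measures.

We keep the reduction to a weak type bound, but prove the bound directly. On a
level set $E$ of $\G\nu/\G\omega$ we consider the measure $d\omega/\G\omega$.
By Tonelli's theorem its adjoint potential has $\omega$-mean at most $1$ over
$E$, and so is at most $2$ on half of $E$. The restriction of the measure to
that half takes the place of the equilibrium measure.

The existence part also becomes shorter. In \cite{QV}, Gagliardo's lemma
\cite{G} gives a supersolution, a second iteration descends from it to a
solution, and the energy estimates of \cite[Lemma~5.1]{QV} show that the limit
is positive. For solutions in $L^r$ with $r>q$, Verbitsky \cite{V1} iterates
upward from $c\,(\G\sigma)^{1/(1-q)}$, which is a subsolution by an inequality
of Grigor'yan and Verbitsky \cite{GV}. We also iterate upward, but from a
subsolution made of small multiples of indicator functions. The same iteration
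gives both (2) and (3).

Since the argument never symmetrizes the kernel, it proves somewhat more.

\begin{theorem}\label{general}
Let $0<q<1$ and $\sigma\in\M$, and let $G$ be a kernel whose adjoint
$G^*(x,y)=G(y,x)$ obeys the weak maximum principle. Then conditions
\textup{(1)} and \textup{(2)} above are equivalent. If $G(x,x)>0$ for
$\sigma$-a.e.\ $x$, they are also equivalent to \textup{(3)}.
\end{theorem}

In Sec.~\ref{background} we check that Theorem~\ref{general} contains
Theorem~\ref{main}. The proof is given in Sec.~\ref{proofs}.

\section{Background on kernels}\label{background}

We denote by $S_\mu$ the closed support of $\mu\in\M$, and by $\G^*\mu$ its
potential with respect to $G^*$. As usual, $0\cdot\infty=0$. The space $\Omega$
is metrizable and is a countable union of compact sets. Hence Radon measures
are sigma-finite, and finite Borel measures are Radon. Potentials are lower
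semicontinuous by Fatou's lemma, and Tonelli's theorem gives
\begin{equation}\label{tonelli}
\int_\Omega\G\nu\,d\mu=\int_\Omega\G^*\mu\,d\nu,\qquad\mu,\nu\in\M .
\end{equation}

The next three definitions are taken from \cite{QV}. The kernel $G$ obeys the
\emph{weak maximum principle} with constant $h\ge1$ if, for all $\mu\in\M$ and
$M>0$,
\[
\G\mu\le M\ \text{ on }S_\mu
\quad\Longrightarrow\quad
\G\mu\le hM\ \text{ on }\Omega .
\]
It is \emph{quasi-symmetric} with constant $a\ge1$ if $G(x,y)\le a\,G(y,x)$ for
all $x,y\in\Omega$; we allow $G$ to vanish. It is \emph{non-degenerate} with
respect to $\sigma$ if there is no set $A$ with $\sigma(A)>0$ such that
$G(\cdot,y)=0$ $\sigma$-a.e.\ for every $y\in A$.

\begin{lemma}\label{reduction}
Suppose $G$ obeys the weak maximum principle with constant $h$.
\begin{enumerate}
\item[(a)] If $G$ is quasi-symmetric with constant $a$, then $G^*$ obeys the
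weak maximum principle with constant $a^2h$.
\item[(b)] If $G$ is non-degenerate with respect to $\sigma$, then $G(x,x)>0$
for $\sigma$-a.e.\ $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\G^*\mu\le M$ on $S_\mu$, then $\G\mu\le aM$ on $S_\mu$. Hence
$\G^*\mu\le a\,\G\mu\le a^2hM$ on $\Omega$.

(b) We use an observation from the proof of \cite[Lemma~5.10]{QV}. Let $y$ lie
in the closed set $A=\{y\colon G(y,y)=0\}$. The weak maximum principle with
$\mu=\delta_y$ and $M\downarrow0$ gives $G(\cdot,y)\equiv0$. Hence
$\sigma(A)=0$.
\end{proof}

\section{Proof of the strong type results}\label{proofs}

We first deduce the theorems from the lemmas proved in the two subsections
below. We assume $\sigma\ne0$, since otherwise (1)--(3) hold trivially.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
By Lemma~\ref{reduction}, it is enough to prove Theorem~\ref{general}.

(1)$\Rightarrow$(2). Since $\sigma$ is sigma-finite, $L^q(\Omega,\sigma)$
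contains a strictly positive Borel function $f$. The function $u$ given by
Lemma~\ref{iteration} satisfies \eqref{super}.

(1)$\Rightarrow$(3), when $G(x,x)>0$ $\sigma$-a.e. Apply Lemma~\ref{iteration}
to the function $f$ of Lemma~\ref{subsolution}. Since $u\ge f$, we have $u>0$
$\sigma$-a.e.\ and $f\le\G(f^q\sigma)\le\G(u^q\sigma)$. So \eqref{max} reads
$u=\G(u^q\sigma)$.

Finally, (3)$\Rightarrow$(2) is immediate, and (2)$\Rightarrow$(1) is
Lemma~\ref{strong}.
\end{proof}

\subsection{Construction of supersolutions and solutions}

The first lemma is a variant of Gagliardo's iteration \cite{G}, with a maximum
in place of a sum.

\begin{lemma}\label{iteration}
Suppose \eqref{ineq} holds. For every Borel function $f\ge0$ in
$L^q(\Omega,\sigma)$ there is $u\in L^q(\Omega,\sigma)$ such that
\begin{equation}\label{max}
u=\max\{f,\ \G(u^q\sigma)\}\quad\text{on }\Omega .
\end{equation}
\end{lemma}

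\begin{proof}
Put $u_0=f$ and $u_{n+1}=\max\{f,\G(u_n^q\sigma)\}$. Since $u_1\ge u_0$, the
sequence increases. Let $m_n=\int_\Omega u_n^q\,d\sigma$. By induction,
\eqref{ineq} with $\nu=u_n^q\sigma$ gives
\[
m_n\le m_{n+1}\le m_0+\varkappa^q m_n^q<+\infty .
\]
As $q<1$, it follows that $m_n\le\max\{2m_0,(2\varkappa^q)^{1/(1-q)}\}$ for all
$n$. By monotone convergence, $u=\lim u_n$ lies in $L^q(\Omega,\sigma)$ and
satisfies \eqref{max}.
\end{proof}

\begin{lemma}\label{subsolution}
Suppose $G(x,x)>0$ for $\sigma$-a.e.\ $x$. Then there is a Borel function
$f\in L^q(\Omega,\sigma)$ such that $0\le f\le\G(f^q\sigma)$ on $\Omega$ and
$f>0$ $\sigma$-a.e.
\end{lemma}

\begin{proof}
By lower semicontinuity, each $x$ with $G(x,x)>0$ has a relatively compact open
neighborhood $U$ with $\inf_{U\times U}G>0$. Since $\Omega$ has a countable
base, countably many such sets $U_j$ cover $\sigma$-almost all of $\Omega$.
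After discarding the null ones, we have $0<\sigma(U_j)<+\infty$ and
$G\ge c_j>0$ on $U_j\times U_j$. Choose $\varepsilon_j>0$ so small that
\[
\varepsilon_j^{q}\,\sigma(U_j)\le2^{-j}
\qquad\text{and}\qquad
\varepsilon_j^{1-q}\le c_j\,\sigma(U_j),
\]
and set $f=\sup_j\varepsilon_j\chi_{U_j}$. Then $f>0$ $\sigma$-a.e., and
$\int_\Omega f^q\,d\sigma\le\sum_j2^{-j}<+\infty$. On each $U_j$ we have
$\G(f^q\sigma)\ge c_j\,\varepsilon_j^q\,\sigma(U_j)\ge\varepsilon_j$. Hence
$\G(f^q\sigma)\ge f$.
\end{proof}

\subsection{Derivation of the inequality}

The next lemma is the main step. It replaces \cite[Lemma~5.10]{QV}, and assumes
neither that $G$ is symmetric nor that $\omega$ is absolutely continuous with
respect to capacity.

\begin{lemma}\label{weak}
Suppose $G^*$ obeys the weak maximum principle with constant $h$. Then, for all
finite $\omega,\nu\in\M$ and all $t>0$,
\begin{equation}\label{weak-ineq}
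\omega\big(\{\G\nu>t\,\G\omega\}\big)\le\frac{4h}{t}\,\Vert\nu\Vert .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and put
\[
w=\G\omega+\varepsilon,\qquad
E=\{\G\nu>t\,w\},\qquad
d\lambda=\frac{\chi_E}{w}\,d\omega,\qquad
F=\{\G^*\lambda\le2\}.
\]
On $E$ we have $\varepsilon\le w<+\infty$; in particular $\lambda$ is a finite
measure. By \eqref{tonelli},
\[
\int_\Omega\G^*\lambda\,d\omega=\int_E\frac{\G\omega}{w}\,d\omega\le\omega(E).
\]
Chebyshev's inequality gives $\omega(\Omega\setminus F)\le\frac12\,\omega(E)$,
and so $\omega(E\cap F)\ge\frac12\,\omega(E)$.

Let $\mu$ be the restriction of $\lambda$ to $F$. The set $F$ is closed, because
$\G^*\lambda$ is lower semicontinuous. Thus $S_\mu\subset F$, and
$\G^*\mu\le\G^*\lambda\le2$ on $S_\mu$. By the weak maximum principle,
$\G^*\mu\le2h$ on $\Omega$. Using the definition of $E$ and then
\eqref{tonelli}, we get
\[
\frac t2\,\omega(E)\le t\,\omega(E\cap F)
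\le\int_{E\cap F}\frac{\G\nu}{w}\,d\omega
=\int_\Omega\G\nu\,d\mu
=\int_\Omega\G^*\mu\,d\nu\le2h\,\Vert\nu\Vert .
\]
As $\varepsilon\downarrow0$, the sets $E$ increase to
$\{\G\nu>t\,\G\omega\}$, and \eqref{weak-ineq} follows.
\end{proof}

\begin{remark}
Restricting a measure to a sublevel set of its own potential is the classical
way to pass from finite energy to a bounded potential. It is combined with the
weak maximum principle in \cite[Sec.~6]{QV} and in \cite{GV}. The duality
between weak type $(1,1)$ bounds and test measures with bounded adjoint
potential is also well known (see, e.g., \cite{DO}). What we add is the choice
of $\lambda$, and the use of Chebyshev's inequality with respect to $\omega$
rather than $\lambda$.
\end{remark}

It remains to integrate \eqref{weak-ineq}. This is Kolmogorov's standard
argument, applied as in \cite[Lemma~5.11]{QV}.

\begin{lemma}\label{strong}
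Suppose $G^*$ obeys the weak maximum principle with constant $h$, and
$u\in L^q(\Omega,\sigma)$ satisfies \eqref{super}. Then \eqref{ineq} holds with
\begin{equation}\label{constant}
\varkappa=\frac{4h}{(1-q)^{1/q}}\,\Vert u\Vert_{L^q(\Omega,\sigma)}^{1-q}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $0<\Vert\nu\Vert<+\infty$. Put $\omega=u^q\sigma$,
$m=\Vert\omega\Vert\in(0,+\infty)$ and $B=4h\Vert\nu\Vert$. Since
$u\ge\G\omega$ holds $\omega$-a.e., Lemma~\ref{weak} gives
$\omega(\{\G\nu/u>t\})\le\min\{m,B/t\}$. Splitting the last integral below at
$t=B/m$, we obtain
\[
\int_\Omega(\G\nu)^q\,d\sigma
=\int_\Omega\Big(\frac{\G\nu}{u}\Big)^q d\omega
\le q\int_0^\infty\min\Big\{m,\frac Bt\Big\}\,t^{q-1}\,dt
=\frac{B^q\,m^{1-q}}{1-q}.
\]
Since $m=\Vert u\Vert_{L^q(\Omega,\sigma)}^q$, this is \eqref{ineq} with the
constant \eqref{constant}.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not specify $\varkappa$. For symmetric kernels, the
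equilibrium measure argument of \cite{QV} gives \eqref{constant} with $h$ in
place of $4h$, so the elementary proof loses a factor of $4$ in this estimate.
\end{remark}

\begin{remark}
Theorem~\ref{general} covers kernels that Theorem~\ref{main} does not. For
example, let $\Omega=\mathbb{N}$, with $G(x,y)=1$ for $y\le x$ and $G(x,y)=0$
otherwise. This kernel is positive on the diagonal and is not quasi-symmetric.
For $\mu\neq0$, the potential $\G^*\mu(y)=\mu(\{x\colon x\ge y\})$ attains its
maximum at the least point of $S_\mu$. So $G^*$ obeys the weak maximum
principle with $h=1$.
\end{remark}

\end{document}
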